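\documentclass[10pt]{article}
\usepackage{amsthm,amsmath,amssymb}
\usepackage[margin=2.6cm]{geometry}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Remark}[Theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Om}{\Omega}
\newcommand{\eps}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\Vol}{Vol}
\DeclareMathOperator{\Per}{Per}
\DeclareMathOperator{\dist}{dist}

\title{Existence and classification of small extremal domains for the first eigenvalue of the Laplace-Beltrami operator in a Riemannian manifold with boundary}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

{\bf Abstract.} In an arbitrary compact Riemannian manifold with boundary, we determine all the extremal domains of small volume whose first mixed eigenvalue is at most a fixed fraction of that of the Euclidean ball of the same volume. They are perturbed half-balls, in bijection with the critical points of a smooth perturbation of the mean curvature of the boundary. In particular they always exist, and they include the minimizers of the eigenvalue. The threshold is optimal. Above it, we prove that the rescaled eigenvalues are quantized and that the domains converge to clusters of equal balls and half-balls.

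\section{Introduction}

Pacard and Sicbaldi \cite{PS} constructed extremal domains of small volume for the first Dirichlet eigenvalue near each nondegenerate critical point of the scalar curvature. Delay and Sicbaldi \cite{DS} then removed the nondegeneracy assumption in closed manifolds. These results correspond to those of \cite{Ye,PX} on constant mean curvature spheres.

\medskip

When the manifold $M$ has a boundary, on which a Neumann condition is imposed, Lamboley and Sicbaldi \cite[Theorem 1.3]{LS} look for extremal domains close to half-balls; see \cite{Fa} for the area functional. Their theorem requires a nondegenerate critical point of the mean curvature of $\partial M$, and it does not address uniqueness. The minimizers of the same eigenvalue are the spectral drops of Buttazzo and Velichkov \cite{BV}. For small drops in a Euclidean domain, Mazzoleni, Pellacci and Verzini \cite{MPV} bound the second term of the optimal eigenvalue between two different multiples of the maximal mean curvature. An exact second term was obtained in \cite{FMPV} for a related problem with an indefinite weight.

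\medskip

Here we remove the assumption on the mean curvature, and we prove the converse of the existence theorem: below an optimal level of the eigenvalue there is no other extremal domain. No minimality, stability or closeness to a half-ball is assumed.

\medskip

Let $(M,g)$ be a smooth, compact, connected Riemannian manifold of dimension $d=n+1\geq 2$, with $\partial M\neq\emptyset$. Let $N$ be the inward unit normal, $h(X,Y)=-g(\nabla_XN,Y)$ the second fundamental form of $\partial M$, and $H={\rm tr}\,h$. A {\em domain} is a connected, relatively open set $\Om\subsetneq M$, and $\partial\Om$ is its relative boundary. Thus the Neumann part $\Om\cap\partial M$ belongs to $\Om$ and not to $\partial \Om$. We denote by $\lambda=\lambda_\Om$ the minimum of the Rayleigh quotient on the closure of $C_c^\infty(\Om)$ in $H^1(M)$. The positive eigenfunction $u$ is normalized in $L^2$ and extended by $0$:
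\[
\Delta_g u+\lambda u=0\ \text{ in }\Om,\qquad u=0\ \text{ on }\partial\Om,\qquad \partial_Nu=0\ \text{ on }\Om\cap\partial M .
\]
The derivative of $\lambda_\Om$ along the flow of a vector field $V$ tangent to $\partial M$ is
\[
\delta\lambda(V)=\int_\Om\big(|\nabla u|^2-\lambda u^2\big)\dv V-2g(\nabla_{\nabla u}V,\nabla u).
\]

\begin{Definition}\label{def}
A domain $\Om$ is {\em extremal} if there is a constant $c\geq0$ such that
\begin{equation}\label{E1}
\delta\lambda(V)+c^2\int_\Om\dv V=0\quad\text{for every $C^1$ vector field $V$ tangent to }\partial M,
\end{equation}
\begin{equation}\label{E2}
u\text{ is continuous on }M\qquad\text{and}\qquad\limsup_{\Om\ni x\to\partial\Om}|\nabla u(x)|\leq c .
\end{equation}
\end{Definition}

Condition \eqref{E1} is criticality under the volume constraint. Condition \eqref{E2} takes the place of the usual smoothness assumptions on $\partial\Om$. Let us call $\Om$ {\em regular} if it is bounded by a $C^{1,\alpha}$ hypersurface, for some $\alpha>0$, which is orthogonal to $\partial M$ where they meet. For such a domain, \eqref{E2} follows from \eqref{E1}, which just says that $|\nabla u|=c$ on $\partial\Om$ (Lemma \ref{hadamard}). So the definition covers the extremal domains considered in \cite{LS}. It also covers all minimizers (Proposition \ref{minimizers}).

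\medskip

Let $B$ be the unit ball of $\R^d$, and let $B^+$ and $S^n_+$ be the parts of $B$ and $S^n$ where $y^0\geq0$. Let $\lambda_1$ be the first Dirichlet eigenvalue of $B$, and $\phi$ the positive eigenfunction with $\int_{B^+}\phi^2=1$. We set
\[
c_0=-\phi'(1),\qquad \kappa=2\int_{B^+}y^0\,(\partial_{y^1}\phi)^2>0 .
\]
Near $p\in\partial M$ we use Fermi coordinates $x=(x^0,x')$. Here $x^0$ is the distance to $\partial M$, and $x'$ is given by normal coordinates of $\partial M$ at $p$. Our main result is the following.

\begin{Theorem}\label{main}
Let $\alpha\in(0,1)$ and $\lambda_1<\Lambda<2^{2/d}\lambda_1$. There exist $\eps_0,C>0$, a smooth function $(p,\eps)\mapsto H_\eps(p)$ on $\partial M\times[0,\eps_0)$ with $H_0=H$, and regular domains $\Om_{p,\eps}$, such that for all $\eps\in(0,\eps_0)$:
\begin{itemize}
\item[(i)] $\Om_{p,\eps}$ has volume $\eps^d|B^+|$. In Fermi coordinates at $p$ it is the set $\{|x|<\eps(1+v(x/|x|))\}$, where $\|v\|_{C^{1,\alpha}(S^n_+)}\leq C\eps$, and
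\[
\lambda_{\Om_{p,\eps}}=\lambda_1\,\eps^{-2}-\kappa\, H_\eps(p)\,\eps^{-1}.
\]
\item[(ii)] The map $p\mapsto\Om_{p,\eps}$ is a bijection from the set of critical points of $H_\eps$ onto the set of all extremal domains $\Om\subset M$ with
\begin{equation}\label{level}
\Vol\Om=\eps^d|B^+|\qquad\text{and}\qquad\lambda_\Om\leq\Lambda\,\eps^{-2}.
\end{equation}
\item[(iii)] The boundaries of these extremal domains meet $\partial M$ orthogonally. They are smooth in $\mathring M$, and analytic there if $M$ is analytic.
\end{itemize}
\end{Theorem}

The number $2^{2/d}\lambda_1\eps^{-2}$ is the eigenvalue of the Euclidean ball of volume $\eps^d|B^+|$. Such balls are extremal in any flat region of $M$, so the range of $\Lambda$ cannot be enlarged. Since $H_\eps=H+O(\eps)$ in every $C^k$ norm, we obtain at once:

\begin{Corollary}
For all small $\eps$, the number of extremal domains satisfying \eqref{level} is at least the Lusternik-Schnirelmann category of $\partial M$, and there are at least two along each component of $\partial M$. As $\eps\to0$ they accumulate only at critical points of $H$. Near a nondegenerate critical point $p_0$ of $H$ there is exactly one, and its center is at distance $O(\eps)$ from $p_0$. If $H$ is a Morse function, there are no others.
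\end{Corollary}

\begin{Corollary}\label{drop}
For small $\eps$, the sets minimizing the first eigenvalue among the quasi-open subsets of $M$ of volume $\eps^d|B^+|$ are exactly, up to negligible sets, the $\Om_{p,\eps}$ with $p$ a maximum point of $H_\eps$. The minimum equals
\[
\lambda_1\,\eps^{-2}-\kappa\,\Big(\max_{\partial M}H\Big)\,\eps^{-1}+O(1).
\]
The minimizer is unique if $H$ has only one maximum point and this point is nondegenerate.
\end{Corollary}

The classification comes from a compactness theorem which holds at every level.

\begin{Theorem}\label{quant}
Let $\Om_k$ be extremal domains of volume $\eps_k^d|B^+|$, with $\eps_k\to0$ and $\eps_k^2\lambda_{\Om_k}$ bounded. Then, along a subsequence,
\[
\eps_k^2\,\lambda_{\Om_k}\to\ell^{2/d}\lambda_1\qquad\text{for some integer }\ell\geq1 .
\]
In normal or Fermi coordinates dilated by $1/\eps_k$, the sets $\overline{\Om_k}$ converge in the Hausdorff distance to a connected finite union of closed balls, and of half-balls centered on the boundary hyperplane. These have disjoint interiors and radius $\ell^{-1/d}$, and $\ell$ is the number of half-balls plus twice the number of balls.
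\end{Theorem}

We do not decide whether clusters with more than one piece occur, nor whether \eqref{E2} can be dropped for nonregular domains.

\medskip

The estimate in Theorem \ref{main}(i) differs from the one stated in the arXiv version of \cite[Theorem 1.3]{LS}, where the boundary is a graph of size $O(\eps^3)$ in $C^{2,\alpha}$ up to $\partial M$. That estimate cannot hold in general. We show in Section \ref{edge} that the graph has size of order $\eps^2$ when $H(p)\neq0$, and that it is never $C^{1,1}$ when $\partial M$ is strictly convex. So the size and the H\"older range in (i) are both optimal. Our proofs do not depend on the results of \cite{LS}.

\medskip

Let us describe the strategy. In Section \ref{charac} we reflect the problem across $\partial M$, which produces a Lipschitz metric. In Section \ref{reduction} we carry out the reduction of \cite{PS,LS} in the space $C^{1,\alpha}$. The remaining finite-dimensional equation is variational, an idea taken from \cite{PX,DS}.

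The main difficulty is the converse. A limit of nonminimizing solutions of a Bernoulli problem may have cracks, along which it looks like $\theta|x^1|$ with $0<\theta<c$; see Kriventsov and Weiss \cite{KW}. So Serrin's theorem \cite{Se} does not apply to the limit. Its nonsmooth versions that we know concern the torsion problem \cite{FZ}, or assume that the Bernoulli condition holds on the boundary in a suitable sense \cite{Br,CWZ}. In Section \ref{rigidity} we prove a rigidity theorem which needs only stationarity and a one-sided gradient bound. It plays the role that \cite{DM} plays for the perimeter. Its proof, suggested by the moving plane method and by Brock's continuous symmetrization, compares the solution with its largest symmetric decreasing minorant. In Section \ref{solving} we combine it with a priori estimates and with De Silva's flatness theorem \cite{D} to conclude.

\section{Characterization of extremal domains}\label{charac}

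\subsection{Doubling the manifold}

Glue two copies of $M$ along $\partial M$ by means of Fermi coordinates. On the resulting closed manifold the metric is Lipschitz. Near $p\in\partial M$ it reads
\begin{equation}\label{metric}
(dx^0)^2+\sum_{i,j=1}^n g_{ij}(|x^0|,x')\,dx^idx^j,\qquad g_{ij}=\delta_{ij}-2|x^0|\,h_{ij}(p)+O(|x|^2).
\end{equation}
The even extension of $u$, still denoted by $u$, is a Dirichlet eigenfunction of the doubled set $\hat\Om$, and it is $C^2$ in $\hat\Om$. If $\Om$ is regular, then $\hat\Om$ is of class $C^{1,\alpha}$. In that case $u\in C^{1,\alpha}(\overline\Om)$ by \cite[Theorem 8.34]{GT}, and $\nabla u\neq0$ on $\partial\Om$ by the Hopf lemma.

If $u$ is $C^2$ near a point of $\partial M$, then \eqref{metric} and the Neumann condition give at that point
\begin{equation}\label{normalder}
\partial_N|\nabla u|^2=2h(\nabla u,\nabla u).
\end{equation}

We will pass to the limit in the following class, modeled on the variational solutions of \cite{KW}. Given a Lipschitz metric, $(u,\chi)$ is a {\em stationary pair} with constants $(\lambda,c)$ if $u\geq0$ is locally Lipschitz, $\Delta_gu+\lambda u=0$ in $\{u>0\}$, $\one_{\{u>0\}}\leq\chi\leq1$, and
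\begin{equation}\label{pair}
\int\big(|\nabla u|^2-\lambda u^2+c^2\chi\big)\dv_gV-(\mathcal L_Vg)(\nabla u,\nabla u)=0\qquad\text{for all }V\in C^1_c .
\end{equation}
If $\Om$ is extremal, then $(u,\one_{\hat\Om})$ is a stationary pair on the double. Indeed $u$ is Lipschitz by \eqref{E2}. Moreover the integral in \eqref{pair} is unchanged when $V$ is replaced by the average of $V$ and its reflection, and this average is tangent to $\partial M$.

\subsection{Shape derivative in nonsmooth domains}

Fix a smooth nondecreasing function $\zeta$, equal to $0$ on $(-\infty,1]$ and to $1$ on $[2,\infty)$, and let $\zeta_s(t)=\zeta(t/s)$. Suppose that $u$ is continuous. Testing the equation with $\zeta_s(u)\eta$ gives
\begin{equation}\label{mu}
\int\eta\,d\mu:=\int_M\lambda u\eta-g(\nabla u,\nabla\eta)=\lim_{s\to0}\int_M\zeta_s'(u)|\nabla u|^2\eta ,
\end{equation}
so $\mu=\Delta_gu+\lambda u$ is a nonnegative measure. We write $\Per$ for the perimeter relative to $\mathring M$.

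\begin{Lemma}\label{hadamard}
If $\Om$ is regular, with outward normal $\nu$, then
\begin{equation}\label{had}
\delta\lambda(V)=-\int_{\partial\Om}|\nabla u|^2g(V,\nu)
\end{equation}
for all $V\in C^1(\overline\Om)$ tangent to $\partial M$. Hence $\Om$ is extremal if and only if $|\nabla u|$ is constant on $\partial\Om$. If $\Om$ is any extremal domain, then $c\,\Per(\Om;\cdot)\leq\mu$ as measures.
\end{Lemma}

\begin{proof}
In $\Om$, the integrand of $\delta\lambda(V)$ is the divergence of $(|\nabla u|^2-\lambda u^2)V-2g(V,\nabla u)\nabla u$, and this field is tangent to $\partial M$. Therefore $\delta\lambda(\zeta_s(u)V)=0$. Expanding and letting $s\to0$, we get
\[
\delta\lambda(V)=\lim_{s\to0}\int_\Om\zeta_s'(u)\,|\nabla u|^2\,g(V,\nabla u).
\]
In a regular domain, the coarea formula turns this into \eqref{had}. In an extremal domain, \eqref{E1}, \eqref{E2} and \eqref{mu} give $c^2\,|\int_\Om\dv V|\leq c\int|V|\,d\mu$.
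\end{proof}

\subsection{Loss of regularity at the edge}\label{edge}

If $u$ were $C^2$ up to a point of $\partial\Om\cap\partial M$, the left-hand side of \eqref{normalder} would vanish there, because $N$ is tangent to $\partial\Om$ and $|\nabla u|$ is constant on $\partial\Om$. The same obstruction already appears at the level $C^{1,1}$.

\begin{Proposition}\label{notC11}
Let $\Om$ be a regular extremal domain and $q\in\partial\Om\cap\partial M$. If $h(\nu,\nu)\neq0$ at $q$, then $\partial\Om$ is not $C^{1,1}$ in any neighborhood of $q$.
\end{Proposition}

\begin{proof}
Suppose that it is. By orthogonality $\partial\hat\Om$ is then $C^{1,1}$ near $q$, so $u\in W^{2,m}$ there for all $m<\infty$. Let $P=|\nabla u|^2-c^2$. By Bochner's formula and \eqref{normalder},
\[
\Delta_gP=f+4h(\nabla u,\nabla u)\,\mathcal H^n|_{\partial M}\quad\text{in $\hat\Om$ near }q,\qquad f\in L^m\text{ for all }m<\infty .
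\]
Choose a small $C^{1,1}$ domain $D\subset\hat\Om$ which coincides with $\hat\Om$ near $q$, and such that $h(\nabla u,\nabla u)$ has a fixed sign and is bounded away from $0$ on $D\cap\partial M$. Let $G$ be the Green function of $D$, and set
\[
P_1=4\int_{D\cap\partial M}G(\cdot,y)\,h(\nabla u,\nabla u)(y)\,d\mathcal H^n(y).
\]
Then $P+P_1$ has Laplacian $f$ and vanishes on $\partial D$ near $q$, so it is $C^1$ up to the boundary near $q$.

At $z\in\partial\Om\cap\mathring M$ the boundary is smooth \cite{KN}. The equation shows that $|\partial_\nu P(z)|$ is $2c^2$ times the absolute value of the mean curvature of $\partial\Om$ at $z$, which is bounded. Hence $\partial_\nu P_1(z)$ stays bounded as $z\to q$.

Now let $y$ range over a fixed small cone of $\partial M$ with vertex $q$ and axis $-\nu(q)$, with $|y-q|\geq2|z-q|$. The Harnack inequality and the Hopf lemma, applied at scale $|y-q|$, give $-\partial_\nu G(z,y)\geq C^{-1}|y-q|^{-n}$. Integrating over this $n$-dimensional cone, we get $|\partial_\nu P_1(z)|\geq C^{-1}\log(1/|z-q|)-C$, a contradiction.
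\end{proof}

\begin{Remark}{\rm
The proposition applies at every point of the edge when $M$ is a noncircular ellipse, although $H$ is then a Morse function. Also, by \eqref{metric}, the Fermi half-ball $\{|x|<\eps\}$ has volume $\eps^d|B^+|-\eps^{d+1}H(p)\int_{B^+}y^0+O(\eps^{d+2})$. So if $H(p)\neq0$, a graph of height $o(\eps^2)$ over it cannot enclose the volume $\eps^d|B^+|$. The difficulty with the $C^{2,\alpha}$ setting of \cite{LS} is that the range of the linearized operator consists of functions satisfying a Neumann condition on $\partial S^n_+$, while by \eqref{normalder} the nonlinear operator does not take its values among them. In $C^{0,\alpha}$ there is no such constraint.}
\end{Remark}

\section{Analysis of the problem}\label{reduction}

\subsection{Dilation of the metric and formulation of the problem}

Fix $p\in\partial M$ and an orthonormal basis of $T_p\partial M$, and put $y=x/\eps$. In these coordinates $\eps^{-2}g$ becomes a metric $g_{p,\eps}$ on $2B^+$. It depends smoothly on $(p,\eps)$ up to $\eps=0$, where it is Euclidean. We extend it to $2B$ as in \eqref{metric}.

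Let $X^{k,\alpha}$ be the space of functions in $C^{k,\alpha}(S^n)$ which are even in $y^0$. For small $v\in X^{1,\alpha}$, let $B_v=\{|y|<1+v(y/|y|)\}$ and $B_v^+=B_v\cap\{y^0\geq0\}$. We parametrize $B_v$ by
\[
Y_v(y)=\big(1+\zeta_{1/4}(|y|)\,v(y/|y|)\big)\,y,\qquad y\in B .
\]
This map commutes with the reflection and preserves each half-space. The coefficients of $g_{p,\eps}$ are even, and smooth on each half-space. Hence $Y_v^*g_{p,\eps}$ is a smooth function of $(p,\eps,v)$ with values in $C^{0,\alpha}(\overline B)$.

Pulled back to $B$, the eigenvalue problem has the form $\dv(A\nabla u)+\lambda\rho u=0$, with $(A,\rho)$ close to $(I,1)$ in $C^{0,\alpha}$. We write it as
\[
u=\Delta^{-1}\big[\dv((I-A)\nabla u)-\lambda\rho u\big],\qquad\int_B\rho u^2=2,
\]
where $\Delta^{-1}$ is the Dirichlet inverse. By \cite[Theorems 8.33 and 8.34]{GT}, $\Delta^{-1}\dv$ is bounded from $C^{0,\alpha}$ to $C^{1,\alpha}$. Since $\lambda_1$ is simple, the implicit function theorem gives a solution $(u,\lambda)\in C^{1,\alpha}(\overline B)\times\R$ near $(\phi,\lambda_1)$, depending smoothly on $(p,\eps,v)$. The function $u$ is positive and, by uniqueness, even. So it gives the first mixed eigenfunction of $B_v^+$.

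Write $\theta=(\theta^0,\theta')\in S^n$. For $b\in\R$ and $a\in\R^n$ we define
\[
F(p,\eps;v,b,a)=\Big(|\nabla u|^2\big|_{S^n}-b-a\cdot\theta',\ \ \Vol B_v^+-|B^+|,\ \ \int_{B_v^+}y'\,{\rm dvol}\Big)\in X^{0,\alpha}\times\R\times\R^n .
\]
Norms and volumes refer to $g_{p,\eps}$, and $\partial B_v$ is identified with $S^n$ through $Y_v$. The map $F$ is smooth, and $F(p,0;0,c_0^2,0)=0$.

The last component vanishes when $p$ is the Riemannian center of mass, in $\partial M$, of the projection of the volume measure of the domain. We call such a point $p$ the {\em center} of the domain. A domain of small diameter close to $\partial M$ has a unique nearby center \cite{Ka}. A similar normalization is used in \cite{Na}.

\subsection{Solving the problem modulo the kernel}

\begin{Proposition}\label{ift}
There exist $\eps_0,\delta>0$ such that, for all $p\in\partial M$ and $\eps\in[0,\eps_0)$, the equation $F=0$ has exactly one solution $(v,b,a)$ with $\|v\|_{C^{1,\alpha}}+|b-c_0^2|+|a|<\delta$. It depends smoothly on $(p,\eps)$, and $v=O(\eps)$ together with its derivatives in $p$.
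\end{Proposition}

\begin{proof}
We show that the differential of $F$ in $(v,b,a)$ at $(p,0;0,c_0^2,0)$ is invertible. A constant $v$ is a dilation, and changes $|\nabla u|^2$ by a constant. If $v$ has mean zero, the eigenvalue does not change to first order. The variation of the eigenfunction is then $c_0\psi$, where
\[
\Delta\psi+\lambda_1\psi=0\ \text{ in }B,\qquad\psi=v\ \text{ on }S^n,\qquad\int_B\psi\phi=0 .
\]
Since $\phi''(1)=nc_0$, the variation of $|\nabla u|^2$ on the boundary is $-2c_0^2Lv$, with $Lv=\partial_r\psi+nv$. This is the operator of \cite{PS}. The computation is classical for smooth $v$, and extends to $X^{1,\alpha}$ by approximation in $C^{1,\beta}$, $\beta<\alpha$.

The operator $L$ differs by a compact operator from the Dirichlet-to-Neumann map of $B$, which is elliptic of order one. So it is Fredholm of index zero between the zero-mean subspaces of $X^{1,\alpha}$ and $X^{0,\alpha}$. On spherical harmonics of degree $k\geq1$ it is multiplication by $R_k'(1)+n$, where $R_k$ is the radial part of $\psi$, normalized by $R_k(1)=1$. We have $R_k>0$ on $(0,1]$, $R_1=\phi'/\phi'(1)$ and $R_1'(1)=-n$. For $k\geq2$, the Wronskian identity gives
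\[
R_k'(1)-R_1'(1)=\big(k(k+n-1)-n\big)\int_0^1r^{n-2}R_kR_1\,dr>0 .
\]
Hence $L$ is an isomorphism between the subspaces of $X^{1,\alpha}$ and $X^{0,\alpha}$ orthogonal to $1,\theta^1,\dots,\theta^n$.

The differentials of the last two components of $F$ are $\int_{S^n_+}v$ and $\int_{S^n_+}v\,\theta'$. They determine the parts of $v$ of degree $0$ and $1$. The parts of the first component of degree $0$ and $1$ are absorbed by $b$ and $a$. So the differential is invertible. It does not depend on $p$, and the implicit function theorem applies uniformly.
\end{proof}

We let $\Om_{p,\eps}\subset M$ be the domain which corresponds to $B^+_{v(p,\eps)}$. By uniqueness, it does not depend on the basis of $T_p\partial M$. For small $\eps$ it also does not depend on $\alpha$. Its center is $p$, so the map $p\mapsto\Om_{p,\eps}$ is injective.

\subsection{The reduced function: appearance of the mean curvature}

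The function $\bar\lambda(p,\eps)=\eps^2\lambda_{\Om_{p,\eps}}$ is smooth up to $\eps=0$, where it equals $\lambda_1$. Therefore
\[
H_\eps(p):=\frac{\lambda_1-\bar\lambda(p,\eps)}{\kappa\,\eps}
\]
is smooth on $\partial M\times[0,\eps_0)$.

\begin{Proposition}\label{reduced}
We have $H_0=H$. For small $\eps>0$, the domain $\Om_{p,\eps}$ is extremal if and only if $p$ is a critical point of $H_\eps$.
\end{Proposition}

\begin{proof}
By \eqref{metric}, on $B^+$ we have $g_{p,\eps}^{ij}=\delta_{ij}+2\eps y^0h_{ij}+O(\eps^2)$, and the volume element is $1-\eps y^0H+O(\eps^2)$. The volume constraint gives $\int_{S^n_+}\partial_\eps v=H\int_{B^+}y^0$ at $\eps=0$. Write $\phi_i=\partial_{y^i}\phi$. Adding the variation due to the metric and the variation \eqref{had} due to the domain, we find
\[
\partial_\eps\bar\lambda(p,0)=H\int_{B^+}y^0\big(2\phi_1^2-|\nabla\phi|^2+\lambda_1\phi^2-c_0^2\big).
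\]
The Euclidean half-ball is extremal, and \eqref{E1} with $V=\frac12(y^0)^2\partial_{y^0}$ reads
\[
\int_{B^+}y^0\big(|\nabla\phi|^2-\lambda_1\phi^2+c_0^2\big)=2\int_{B^+}y^0\phi_0^2 .
\]
Projecting $S^n_+$ onto the unit $n$-ball shows that $\int_{S^n_+}(\theta^0)^3=2\int_{S^n_+}\theta^0(\theta^1)^2$. As $\phi$ is radial, $\int_{B^+}y^0\phi_0^2=2\int_{B^+}y^0\phi_1^2$. Thus $\partial_\eps\bar\lambda(p,0)=-\kappa H(p)$, which is the first claim.

Next, move $p$ along a curve $p(t)$ with initial velocity $\eps\xi$, $\xi\in\R^n$, transporting the basis by parallelism. The parametrizations of $\Om_{p(t),\eps}$ by $B^+$ are differentiable in $t$ with values in $C^{1,\alpha}$. Their velocity $V$ is tangent to $\partial M$. In the coordinates $y$ at $p$ it equals $(0,\xi)+O(\eps|\xi|)$, by Proposition \ref{ift}. The volume is constant, so $\int g(V,\nu)=0$. Since $|\nabla u|^2=b+a\cdot\theta'$ on the boundary, \eqref{had} gives
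\[
\frac{d}{dt}\bar\lambda(p(t),\eps)\Big|_{t=0}=-\int(a\cdot\theta')\,g(V,\nu)=-\frac{|S^n_+|}{d}\,a\cdot\xi+O(\eps|a||\xi|).
\]
If $a=0$ this vanishes for all $\xi$. Conversely, if it vanishes for $\xi=a$ and $\eps$ is small, then $a=0$. By Lemma \ref{hadamard}, $a=0$ means that $\Om_{p,\eps}$ is extremal.
\end{proof}

This section is local on $\partial M$. It therefore also produces extremal domains in a noncompact manifold, near any nondegenerate critical point or strict local extremum of $H$.

\section{A rigidity theorem in the Euclidean space}\label{rigidity}

\begin{Theorem}\label{rigid}
Let $(u,\chi)$ be a compactly supported stationary pair in $\R^d$, with constants $\lambda>0$ and $c\geq0$, and with $u\not\equiv0$. Assume that for some $A\geq0$
\begin{equation}\label{onesided}
|\nabla u|^2\leq c^2+Au\qquad\text{in }U=\{u>0\}.
\end{equation}
Then $U$ is a finite union of disjoint balls of radius $\sqrt{\lambda_1/\lambda}$. In each of them $u$ is radial, with $|\nabla u|=c$ on the boundary. Moreover $\chi=\one_U$ almost everywhere.
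\end{Theorem}

\begin{proof}
Fix a unit vector $e$ and write $x=(t,z)$, with $t=x\cdot e$ and $z\in e^\perp$. Taking $V=\psi(t)e$ in \eqref{pair}, we see that for almost every $\tau$
\begin{equation}\label{flux}
\int_{\{t=\tau\}}\Big[\one_U\big(|\nabla u|^2-2u_t^2-\lambda u^2\big)+c^2\chi\Big]dz=0 .
\end{equation}
We call $\tau$ {\em good} if \eqref{flux} holds and $\chi\geq\one_U$ almost everywhere on $\{t=\tau\}$. In Steps 1 to 3 we fix a good value, and translate it to $0$.

\medskip

{\bf Step 1: the symmetric decreasing minorant.} For $t\geq0$ let
\[
W(t,z)=\min_{|\rho|\leq t}u(\rho,z).
\]
This function is Lipschitz, has compact support, and is nonincreasing in $t$. Let $t_0>0$ and $W(t_0,z_0)=u(\rho_0,z_0)>0$, with $|\rho_0|\leq t_0$. Take the sign $-$ if $\rho_0=-t_0$, and $+$ otherwise. Then, near $(t_0,z_0)$,
\[
W(t,z)\leq u(\rho_0\pm(t-t_0),z),\qquad\text{with equality at }(t_0,z_0).
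\]
So at each point of $\mathcal O=\{t>0,\ W>0\}$, the function $W$ is touched from above by a solution of the equation, with locally uniform $C^2$ bounds. Hence $W$ is locally semiconcave in $\mathcal O$, and
\[
\sigma:=-(\Delta W+\lambda W)
\]
is a nonnegative measure in $\mathcal O$. At the points of $\mathcal O$ where $W$ is differentiable,
\begin{equation}\label{gradW}
\nabla W(t_0,z_0)=(-|u_t|,\nabla_zu)(\rho_0,z_0).
\end{equation}
In particular $|\nabla W|^2\leq c^2+AW$ almost everywhere in $\{t>0\}$.

\medskip

{\bf Step 2: $\sigma$ vanishes on every open set $Q\subset\mathcal O$ on which $W_t\leq-\gamma<0$ a.e.} Let $w$ be the mollification of $W$ at scale $\delta$, considered on $\{t\geq2\delta\}$. Then $w_t\leq0$, and $|\nabla w|^2\leq c^2+Aw$ by Jensen's inequality. Fix $s>0$ and take $\delta$ small compared with $s$. On $\{w\geq s\}$, the function $\sigma_\delta=-(\Delta w+\lambda w)$ is then the mollification of $\sigma$, so it is nonnegative. With $Z_s(r)=\int_0^r2\rho\,\zeta_s(\rho)\,d\rho$, we have
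\[
\dv\Big(\zeta_s(w)\big(2w_t\nabla w-|\nabla w|^2e\big)+\lambda Z_s(w)e\Big)=2\zeta_s(w)|w_t|\,\sigma_\delta-\zeta_s'(w)|w_t|\,|\nabla w|^2 .
\]
We integrate over $\{t>2\delta\}$. Where $\zeta_s'(w)\neq0$ we have $|\nabla w|^2\leq c^2+2As$. By monotonicity, $\int_{2\delta}^\infty\zeta_s'(w)|w_t|\,dt=\zeta_s(w(2\delta,z))$. Therefore
\begin{equation}\label{defect}
2\int_{\{t>2\delta\}}\zeta_s(w)|w_t|\,\sigma_\delta\leq\int_{\{t=2\delta\}}\Big[\zeta_s(w)\big(|\nabla w|^2-2w_t^2+c^2+2As\big)-\lambda Z_s(w)\Big]dz .
\end{equation}
As $\delta\to0$ we have $w(2\delta,z)\to u(0,z)$. If $u(0,z)>0$, then \eqref{gradW} also gives $\nabla w(2\delta,z)\to(-|u_t|,\nabla_zu)(0,z)$. We let $\delta\to0$ and then $s\to0$. By dominated convergence and \eqref{flux}, the right-hand side of \eqref{defect} tends to
\[
\int_{\{t=0\}\cap U}\big(|\nabla u|^2-2u_t^2-\lambda u^2+c^2\big)\,dz=-c^2\int_{\{t=0\}}(\chi-\one_U)\,dz\leq0 .
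\]
The integrand on the left is nonnegative. For any open $Q'\Subset Q$, the lower limit of the left-hand side is at least $2\gamma\,\sigma(Q')$. Hence $\sigma=0$ on $Q$, and $W$ is smooth in $Q$.

\medskip

{\bf Step 3: if $u_t=0$ and $u_{tt}<0$ at $(0,z_0)\in U$, then $\nabla_zu_t=0$ at this point.} Let $\tilde u(t,z)=u(-t,z)$. Near $(0,z_0)$ the function $u$ is strictly concave in $t$, so $W=\min(u,\tilde u)$ there. The function $D=(u-\tilde u)/(2t)$ is smooth, and $D(0,z)=u_t(0,z)$.

Suppose that $\nabla_zu_t(0,z_0)\neq0$. By the implicit function theorem, there is a nearby point $x_1=(t_1,z_1)$ with $t_1>0$, $D(x_1)=0$ and $\nabla_zD(x_1)\neq0$. Since $u(t_1,z_1)=u(-t_1,z_1)$, strict concavity gives $u_t(x_1)<0$ and $\tilde u_t(x_1)<0$. By Step 2, $W$ is smooth near $x_1$. But $u=\tilde u$ and $\nabla u\neq\nabla\tilde u$ at $x_1$, so $\min(u,\tilde u)$ is not differentiable there. This is a contradiction.

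\medskip

{\bf Step 4: conclusion.} Let $U_0$ be a component of $U$, and let $x_0$ be a maximum point of $u$ in $U_0$. Since $\Delta u(x_0)<0$, we have $\partial_e^2u(x_0)<0$ for $e$ in a nonempty open subset of $S^n$. For such an $e$, the set $\{u_t=0\}$ is near $x_0$ a smooth graph $t=f(z)$. By Step 3, $\nabla f(z)=0$ whenever $f(z)$ is good. If $\nabla f$ were nonzero on some open set, $f$ would take there a whole interval of values, and hence a good one. So $f$ is constant.

Thus $u$ and its reflection in the hyperplane $x_0+e^\perp$ have the same Cauchy data near $x_0$. By analyticity they coincide near $x_0$. Each homogeneous term of the Taylor series of $u$ at $x_0$ is therefore invariant under the reflection in $e^\perp$. This is an analytic condition on $e$, so it holds for all $e\in S^n$, and $u$ is radial near $x_0$. By analyticity again, $u$ agrees in $U_0$ with a radial solution of $\Delta u+\lambda u=0$ defined on all of $\R^d$. Since $u>0$ in $U_0$ and $u=0$ on $\partial U_0$, the set $U_0$ is the ball of center $x_0$ and radius $\sqrt{\lambda_1/\lambda}$.

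As $U$ is bounded, there are finitely many such balls $U_i$. Let $c_i>0$ be the value of $|\nabla u|$ on $\partial U_i$, taken from inside $U_i$. By \eqref{onesided}, $c_i\leq c$. Each $(u\one_{U_i},\one_{U_i})$ is a stationary pair with constant $c_i$. We subtract the corresponding identities from \eqref{flux} and integrate in $\tau$, to get
\[
\sum_i(c^2-c_i^2)|U_i|+c^2\int(\chi-\one_U)=0 .
\]
Hence $c_i=c$ for all $i$, and $\chi=\one_U$.
\end{proof}

\section{Solving the problem}\label{solving}

\subsection{A priori estimates and proof of Theorem \ref{quant}}

Let $\Om_k$ be as in Theorem \ref{quant}. We work with the metric $g_k=\eps_k^{-2}g$, for which $\Vol\Om_k=|B^+|$ and the eigenvalues are bounded. We denote by $u_k$ the normalized eigenfunction for this metric and by $c_k$ the constant of Definition \ref{def}. Constants do not depend on $k$.

Around points $x_k\in M$ we use the following charts. If $\dist_{g_k}(x_k,\partial M)$ is bounded, we take doubled Fermi coordinates at the nearest boundary point. If it tends to infinity, we take normal coordinates at $x_k$. In both cases $g_k$ tends to the Euclidean metric in $W^{1,\infty}_{\rm loc}(\R^d)$.

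\begin{Lemma}\label{apriori}
There are positive constants $A,K,C$ such that, for large $k$,
\begin{gather}
u_k\leq C,\qquad|\nabla u_k|^2\leq(1+K\eps_k)\,c_k^2+Au_k,\qquad C^{-1}\leq c_k\leq C,\label{bounds}\\
\Vol\big(\Om_k\cap B_r(x)\big)\geq C^{-1}r^d\qquad\text{for all }x\in\overline{\Om_k},\ 0<r\leq1.\label{density}
\end{gather}
Moreover the diameter of $\Om_k$ is at most $C$.
\end{Lemma}

\begin{proof}
We drop the index $k$ where possible. On the double, $\Delta u+\lambda u\geq0$ by \eqref{mu}. The local maximum principle in unit balls gives $u\leq C$.

\medskip

{\bf Gradient bound.} We use a classical $P$-function argument. Take a smooth $\vartheta:[0,\infty)\to[0,1]$, constant on $[1,\infty)$, with $\vartheta(0)=0$ and $\vartheta'(0)=1$. Let $\omega=1+K\eps\,\vartheta(\dist(\cdot,\partial M))$. The second fundamental form is now $O(\eps)$. So by \eqref{normalder}, for a fixed large $K$, we have $\partial_N(\omega|\nabla u|^2)\geq0$ on $\Om\cap\partial M$. Bochner's formula gives $\Delta(\omega|\nabla u|^2)\geq-2K_1|\nabla u|^2$ for some constant $K_1$, the cross term being absorbed by $|\nabla^2u|^2$. Take $A\geq2K_1\sup u$ and set
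\[
P=\omega|\nabla u|^2+K_1u^2-Au .
\]
Then $\Delta P\geq\lambda u(A-2K_1u)\geq0$ in $\Om$, and $\partial_NP\geq0$ on $\Om\cap\partial M$. The maximum principle, the Hopf lemma and \eqref{E2} give $P\leq(1+K\eps)c^2$.

\medskip

{\bf Bounds on $c$.} We have the relative isoperimetric inequality $\Vol(E)^{n/d}\leq C\Per(E)$ for $\Vol E\leq\frac12\Vol M$, and it is scale invariant. With Lemma \ref{hadamard} it gives
\[
c\,|B^+|^{n/d}\leq C\mu(M)=C\lambda\int u\leq C .
\]
So the $u_k$ are uniformly Lipschitz. Center the charts at maximum points of $u_k$, where $u_k\geq|B^+|^{-1/2}$. By Lemma \ref{limit} of the Appendix, every subsequence has a further subsequence converging to a Euclidean stationary pair $(u,\chi)$, with constants $(\lambda,c)$, $u\not\equiv0$ and $\int\chi\leq|B|$. We use \eqref{pair} with $V=x\,\eta(x/R)$ and \eqref{energy} with $\eta(x/R)$, where $\eta$ is a cutoff function. Letting $R\to\infty$, we get
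\[
d\,c^2\int\chi=2\int|\nabla u|^2=2\lambda\int u^2 .
\]
The middle term is positive. So every limit of $c_k$ is positive, and so is every limit of the eigenvalues.

\medskip

{\bf Density.} Let $m(r)=\Vol(\Om\cap B_r(x))$, which is positive. Using radial cutoff functions in \eqref{mu}, we find $\mu(B_r(x))\leq C(m(r)+m'(r))$ for almost every $r$. By Lemma \ref{hadamard} and the lower bound on $c$,
\[
m^{n/d}\leq C\Per(\Om\cap B_r(x))\leq C\big(\Per(\Om;B_r(x))+m'\big)\leq C(m+m').
\]
For $r$ less than a fixed constant, the term $Cm$ is absorbed by the left-hand side. Integration gives \eqref{density}. Finally, \eqref{density} bounds the number of disjoint unit balls centered in $\Om$. Since $\Om$ is connected, this bounds its diameter.
\end{proof}

\begin{proof}[Proof of Theorem \ref{quant}]
Along a subsequence, $\Om_k$ (or its double, in the case of Fermi coordinates) lies in a fixed ball of one chart. By Lemmas \ref{apriori} and \ref{limit}, we obtain in the limit a stationary pair $(u,\chi)$ which satisfies the assumptions of Theorem \ref{rigid}. So $\chi=\one_U$, where $U$ is a union of disjoint balls of radius $R=\sqrt{\lambda_1/\lambda}$.

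Compact subsets of $U$ are contained in the (doubled) domains for large $k$. By \eqref{density}, every limit of points of these domains lies in the support of $\chi$. This gives the Hausdorff convergence to $\overline U$, and the limit of $\overline{\Om_k}$ is connected. In Fermi coordinates $U$ is symmetric, so each of its balls is either centered on $\{y^0=0\}$ or disjoint from this hyperplane. The volumes converge, so $\ell R^d|B^+|=|B^+|$ with $\ell$ as in the statement. Hence $\lambda=\ell^{2/d}\lambda_1$.
\end{proof}

\subsection{From Hausdorff convergence to $C^{1,\beta}$ convergence}

\begin{Lemma}\label{visc}
For large $k$, the condition $|\nabla u_k|=c_k$ holds on $\partial\hat\Om_k$ in the viscosity sense. That is, let $\psi$ be a $C^2$ function with $\psi(x_0)=0$ and $\nabla\psi(x_0)\neq0$, where $x_0\in\partial\hat\Om_k$. If $\psi^+\leq u_k$ near $x_0$, then $|\nabla\psi(x_0)|\leq c_k$. If $\psi^+\geq u_k$ near $x_0$, then $|\nabla\psi(x_0)|\geq c_k$.
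\end{Lemma}

\begin{proof}
We drop the index $k$. By \eqref{E2}, $u(x)\leq(c+o(1))\dist(x,x_0)$, which gives the first assertion.

For the second, choose coordinates in which $x_0=0$, the metric is Euclidean at $0$, and $\nabla\psi(0)=\beta e$ with $|e|=1$ and $\beta>0$. Write $t=x\cdot e$. By Lemma \ref{limit}, the blow-ups $u(rx)/r$ subconverge to a Euclidean stationary pair $(u_1,\chi_1)$ with constants $(0,c)$. We have $u_1\leq\beta t^+$ and $\chi_1=0$ on $\{t<0\}$. By \eqref{density}, $\int_{B_r}\chi_1\geq C^{-1}r^d$ for all $r$.

The function $u_1$ is subharmonic. By Green's formula, the bounded quantity $I(r)=r^{-d-1}\int_{\partial B_r}t^+u_1$ satisfies $I'(r)=r^{-d-1}\int_{B_r}t^+\Delta u_1\geq0$. For a blow-up $(u_2,\chi_2)$ of $(u_1,\chi_1)$ at the origin, $I$ is therefore constant. So $u_2$ is harmonic in $\{t>0\}$, and by Liouville's theorem $u_2=\gamma t^+$ with $0\leq\gamma\leq\beta$.

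Now \eqref{pair} says that $c^2\chi_2-\gamma^2\one_{\{t>0\}}$ is constant, and it vanishes for $t<0$. The density bound gives $\chi_2\not\equiv0$, so $\gamma>0$. Then $\chi_2=1$ on $\{t>0\}$, and $c=\gamma\leq\beta$.
\end{proof}

We will use De Silva's theorem \cite[Theorem 1.1 and Lemma 4.1]{D} in the following form.

\begin{Theorem}[De Silva]\label{desilva}
There exist $\alpha_0,\eta,C>0$, depending only on $d$, with the following property. Let $(a^{ij})$ have Lipschitz constant at most $\eta$ in $B$, with $a^{ij}(0)=\delta_{ij}$. Let $u\geq0$ be continuous in $B$ and $C^2$ in $\{u>0\}$, with $|a^{ij}u_{ij}|\leq\eta$ there. Assume that $a^{ij}u_iu_j=1$ on $\partial\{u>0\}$ in the viscosity sense, that $0\in\partial\{u>0\}$, and that
\[
(x\cdot e-\eta)^+\leq u\leq(x\cdot e+\eta)^+\quad\text{in }B
\]
for a unit vector $e$. Then, in $\frac12B$, the set $\{u>0\}$ is the supergraph in the direction $e$ of a function whose $C^{1,\alpha_0}$ norm is at most $C$.
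\end{Theorem}

In \cite{D} the boundary condition is written with the Euclidean norm of $\nabla u$. The improvement of flatness \cite[Lemma 4.1]{D} at flatness $\epsilon$ uses that condition only through the viscosity inequalities $1-\epsilon^2\leq|\nabla u|\leq1+\epsilon^2$. These hold here at every step of the iteration, once $a^{ij}$ is normalized at the base point. See also \cite{DFS}, where the anisotropic condition is treated.

\subsection{Proof of Theorem \ref{main}}

Part (i) follows from Propositions \ref{ift} and \ref{reduced}. We also know that $p\mapsto\Om_{p,\eps}$ is injective. For small $\eps$ it sends critical points of $H_\eps$ to extremal domains satisfying \eqref{level}.

To prove that it is onto, let $\Om_k$ be extremal domains satisfying \eqref{level} with $\eps=\eps_k\to0$. It suffices to show that, along a subsequence, $\Om_k=\Om_{p_k,\eps_k}$ for some $p_k\in\partial M$. Indeed $p_k$ is then critical by Proposition \ref{reduced}.

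Since $\Lambda<2^{2/d}\lambda_1$, Theorem \ref{quant} applies with $\ell=1$, and the limit is a unit half-ball. Let $p_k$ be the center of $\Om_k$, and use the dilated Fermi coordinates at $p_k$. The limit is then $B^+$ itself. So $u_k\to\phi$ uniformly, $c_k\to c_0$, and the closure of $\hat\Om_k$ tends to $\overline B$.

Let $\theta\in S^n$, and choose $y_k\in\partial\hat\Om_k$ with $y_k\to\theta$. Consider the functions $u_k(y_k+r\,\cdot)/(c_kr)$, composed with linear maps which tend to the identity and normalize the metric at $y_k$. For a fixed small $r$ and large $k$, they satisfy the assumptions of Theorem \ref{desilva} with $e=-\theta$. The boundary condition is Lemma \ref{visc}. The bound on $a^{ij}u_{ij}$ follows from the equation and \eqref{bounds}. The lower flatness bound follows from uniform convergence, and the upper one from uniform and Hausdorff convergence together.

We cover $S^n$ by finitely many of the resulting neighborhoods. In each of them $\partial\hat\Om_k$ is a graph, bounded in $C^{1,\alpha_0}$ and converging uniformly to the sphere. Fix $\beta<\min(\alpha,\alpha_0)$. By interpolation, $\hat\Om_k=B_{v_k}$ with $v_k\to0$ in $X^{1,\beta}$.

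In particular $\Om_k$ is regular, so $|\nabla u_k|=c_k$ on its boundary by Lemma \ref{hadamard}. With the volume constraint and the choice of $p_k$, this says that
\[
F(p_k,\eps_k;v_k,c_k^2,0)=0 .
\]
The uniqueness in Proposition \ref{ift}, for the exponent $\beta$, gives $\Om_k=\Om_{p_k,\eps_k}$ for large $k$. This proves (ii).

In (iii), orthogonality holds because $v$ is even and $C^1$. Smoothness and analyticity in $\mathring M$ are the classical higher regularity of $C^{1,\alpha}$ free boundaries; see \cite{KN} and \cite[Chapter 7]{Ve}.\qed

\subsection{Minimizers: proof of Corollary \ref{drop}}

Minimizing the eigenvalue among quasi-open sets of volume $m<\Vol M$ amounts to solving
\begin{equation}\label{FK}
\lambda=\min\Big\{\int_M|\nabla u|^2\ :\ u\in H^1(M),\ \int_Mu^2=1,\ \Vol\{u\neq0\}\leq m\Big\}.
\end{equation}
The minimum is attained by Rellich's theorem. It is positive, and we may take $u\geq0$. The following proposition adapts standard arguments of \cite{AC,BHP}.

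\begin{Proposition}\label{minimizers}
If $u\geq0$ solves \eqref{FK}, then $\{u>0\}$ is an extremal domain of volume $m$, with first eigenfunction $u$.
\end{Proposition}

\begin{proof}
Let $J(w)=\int|\nabla w|^2-\lambda w^2$. Then $J(w)\geq0=J(u)$ whenever $\Vol\{w\neq0\}\leq m$. If we had $\Vol\{u>0\}<m$, all variations supported in small balls would be admissible. Then $u$ would be a nonnegative Neumann eigenfunction of $M$ with $\lambda>0$, which is impossible. So $\Vol\{u>0\}=m$.

\medskip

{\bf Stationarity.} The distribution $\nabla\one_{\{u>0\}}$ is nonzero in $\mathring M$, and it is not supported at a single point because $d\geq2$. So there are vector fields $V_1,V_2$, with disjoint compact supports in $\mathring M$, such that $\int_{\{u>0\}}\dv V_i=1$. The Lagrange multiplier rule gives \eqref{E1}. The multiplier is nonnegative, because deformations which decrease the volume are admissible.

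Suppose that $w=u$ outside a ball of small radius $r$. This ball misses the support of one of the $V_i$. Flowing along that field for a time $O(r^d)$ restores the volume, and we obtain
\begin{equation}\label{almost}
J(u)+c^2\Vol\{u\neq0\}\leq J(w)+c^2\Vol\{w\neq0\}+Cr^{2d}.
\end{equation}
Applying this to both halves, we get the same inequality on the double.

\medskip

{\bf Lipschitz continuity.} The competitors $(u-t\eta)^+$, with $\eta\geq0$, show that $\mu=\Delta u+\lambda u\geq0$. In particular $u$ is bounded. Take $w=u+r\eta$ in \eqref{almost}, where $\eta$ is a cutoff function at scale $r$. This gives $\mu(B_r(x))\leq Cr^n$ for all small balls.

Let $f$ be harmonic in $B_r(x)$ and equal to $u$ on the boundary. Then $f-u$ is the Green potential of $\mu-\lambda u$. The standard bounds on the Green function \cite{LSW}, summed over dyadic annuli, give $|f-u|\leq Cr$. Hence $u$ is continuous, and it solves the equation in the open set $\Om=\{u>0\}$. If $u(x)=0$, then $f(x)\leq Cr$, and the Harnack inequality gives $u\leq Cr$ in $B_{r/2}(x)$. By interior gradient estimates, $u$ is Lipschitz.

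The restriction of $u$ to a component of $\Om$ satisfies $J=0$. After normalization it is again a minimizer, so the component has volume $m$. Thus $\Om$ is connected, and $u$ is its first eigenfunction.

\medskip

{\bf Proof of \eqref{E2}.} Let $L=\limsup_{x\to\partial\Om}|\nabla u|$, and suppose that $L>0$. Take points $x_j$ realizing this upper limit, and blow up at $x_j$ at the scale $\dist(x_j,\partial\Om)$. By \eqref{almost} and the usual cutoff argument \cite[Chapter 6]{Ve}, the limit $u_\infty$ is a local minimizer of $\int|\nabla w|^2+c^2\one_{\{w>0\}}$ in $\R^d$. It vanishes somewhere, it is positive and harmonic in $B$, and $|\nabla u_\infty|\leq L=|\nabla u_\infty(0)|$.

By the strong maximum principle, $u_\infty$ is affine with slope $L$ on the component of $\{u_\infty>0\}$ containing $0$, and this component is a half-space. If $c=0$, then $u_\infty$ is harmonic in $\R^d$, which is absurd. If $c>0$, local minimizers are viscosity solutions \cite[Chapter 7]{Ve}, and so $L\leq c$.
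\end{proof}

Now let $m=\eps^d|B^+|$. Comparison with $\Om_{p,\eps}$ shows that minimizers satisfy \eqref{level} for small $\eps$. By Proposition \ref{minimizers} and Theorem \ref{main}(ii), every minimizer is one of the $\Om_{p,\eps}$. By Theorem \ref{main}(i), the minimizers are then exactly those for which $p$ maximizes $H_\eps$. The other assertions of Corollary \ref{drop} follow from $H_\eps=H+O(\eps)$ in $C^2$.\qed

\section{Appendix: limits of stationary pairs}

\begin{Lemma}\label{limit}
Let $(u_j,\chi_j)$ be stationary pairs with constants $(\lambda_j,c_j)\to(\lambda,c)$, for metrics $g_j$ defined on balls which exhaust $\R^d$. Assume that $g_j$ tends to the Euclidean metric in $W^{1,\infty}_{\rm loc}$, and that $u_j$ is bounded in $W^{1,\infty}_{\rm loc}$. Then, along a subsequence, $u_j\to u$ locally uniformly, in $H^1_{\rm loc}(\R^d)$ and in $C^1_{\rm loc}(\{u>0\})$, and $\chi_j\to\chi$ weakly-$*$. The limit $(u,\chi)$ is a Euclidean stationary pair with constants $(\lambda,c)$.
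\end{Lemma}

\begin{proof}
Extract locally uniform and weak-$*$ limits. A compact subset of $\{u>0\}$ is contained in $\{u_j>0\}$ for large $j$. So $\chi=1$ on it, and elliptic estimates give the $C^1$ convergence and the equation for $u$. Testing this equation with $(u-s)^+\eta$ and letting $s\to0$, we obtain
\begin{equation}\label{energy}
\int\eta|\nabla u|^2=\int\lambda u^2\eta-u\,\nabla u\cdot\nabla\eta\qquad\text{for all }\eta\in C^1_c .
\end{equation}
The same identity holds for $u_j$ in the metric $g_j$, and its right-hand side converges to that of \eqref{energy}. Hence $\nabla u_j\to\nabla u$ strongly in $L^2_{\rm loc}$, and \eqref{pair} passes to the limit.
\end{proof}

\begin{thebibliography}{99}\small

\bibitem{AC} H.~W. Alt, L.~A. Caffarelli, Existence and regularity for a minimum problem with free boundary, J. Reine Angew. Math. 325 (1981).

\bibitem{BHP} T. Brian\c con, M. Hayouni, M. Pierre, Lipschitz continuity of state functions in some optimal shaping, Calc. Var. Partial Differential Equations 23 (2005).

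\bibitem{Br} F. Brock, Symmetry for a general class of overdetermined elliptic problems, arXiv:1512.05126.

\bibitem{BV} G. Buttazzo, B. Velichkov, The spectral drop problem, arXiv:1406.1627.

\bibitem{CWZ} D. Cao, J. Wei, W. Zhan, Symmetry in Serrin-type overdetermined problems, arXiv:2506.02423.

\bibitem{DS} E. Delay, P. Sicbaldi, Extremal domains for the first eigenvalue in a general compact Riemannian manifold, arXiv:1302.4221.

\bibitem{DM} M.~G. Delgadino, F. Maggi, Alexandrov's theorem revisited, Anal. PDE 12 (2019).

\bibitem{D} D. De Silva, Free boundary regularity for a problem with right hand side, Interfaces Free Bound. 13 (2011); arXiv:0912.2057.

\bibitem{DFS} D. De Silva, F. Ferrari, S. Salsa, Regularity of the free boundary for two-phase problems governed by divergence form equations and applications, Nonlinear Anal. 138 (2016); arXiv:1509.02571.

\bibitem{Fa} M.~M. Fall, Embedded disc-type surfaces with large constant mean curvature and free boundaries, Commun. Contemp. Math. 14 (2012).

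\bibitem{FMPV} L. Ferreri, D. Mazzoleni, B. Pellacci, G. Verzini, Asymptotic location and shape of the optimal favorable region in a Neumann spectral problem, arXiv:2407.17931.

\bibitem{FZ} A. Figalli, Y.~R.-Y. Zhang, Serrin's overdetermined problem in rough domains, arXiv:2407.02293.

\bibitem{GT} D. Gilbarg, N.~S. Trudinger, Elliptic partial differential equations of second order, Springer, 2001.

\bibitem{Ka} H. Karcher, Riemannian center of mass and mollifier smoothing, Comm. Pure Appl. Math. 30 (1977).

\bibitem{KN} D. Kinderlehrer, L. Nirenberg, Regularity in free boundary problems, Ann. Scuola Norm. Sup. Pisa 4 (1977).

\bibitem{KW} D. Kriventsov, G.~S. Weiss, Rectifiability, finite Hausdorff measure, and compactness for non-minimizing Bernoulli free boundaries, arXiv:2306.10131.

\bibitem{LS} J. Lamboley, P. Sicbaldi, New examples of extremal domains for the first eigenvalue of the Laplace-Beltrami operator in a Riemannian manifold with boundary, arXiv:1406.5167.

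\bibitem{LSW} W. Littman, G. Stampacchia, H.~F. Weinberger, Regular points for elliptic equations with discontinuous coefficients, Ann. Scuola Norm. Sup. Pisa 17 (1963).

\bibitem{MPV} D. Mazzoleni, B. Pellacci, G. Verzini, Asymptotic spherical shapes in some spectral optimization problems, arXiv:1811.01623.

\bibitem{Na} S. Nardulli, The isoperimetric profile of a smooth Riemannian manifold for small volumes, Ann. Global Anal. Geom. 36 (2009).

\bibitem{PS} F. Pacard, P. Sicbaldi, Extremal domains for the first eigenvalue of the Laplace-Beltrami operator, Ann. Inst. Fourier 59 (2009), 515--542.

\bibitem{PX} F. Pacard, X. Xu, Constant mean curvature spheres in Riemannian manifolds, Manuscripta Math. 128 (2009).

\bibitem{Se} J. Serrin, A symmetry problem in potential theory, Arch. Rational Mech. Anal. 43 (1971).

\bibitem{Ve} B. Velichkov, Regularity of the one-phase free boundaries, Lecture Notes of the Unione Matematica Italiana 28, Springer, 2023.

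\bibitem{Ye} R. Ye, Foliation by constant mean curvature spheres, Pacific J. Math. 147 (1991).

\end{thebibliography}

\end{document}
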